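\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\bM{{\mathbf{M}}}
\def\cR{{\mathcal{R}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\eps{{\varepsilon}}
\def\div{\mathop{\mathrm{div}}\nolimits}
\def\vol{\mathop{\mathrm{vol}}\nolimits}
\def\tr{\mathop{\mathrm{tr}}\nolimits}

\begin{document}

\title{The Nonlinear Hodge--de Rham Theorem for Energies of Linear Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energies of linear growth for which the nonlinear Hodge--de Rham theorem holds are characterized in every degree and dimension. Let the flux $s(t)=t\rho(t^2)$ increase to $1$, and let $1\le k\le n-1$. The system $d\omega=0$, $d^*(\rho(|\omega|^2)\omega)=0$ has an integrable solution in every cohomology class of degree $k$ on every closed Riemannian $n$-manifold if and only if $\int_0^\infty(1-s(t))^{k/2}dt=\infty$. The solution then belongs to $L^q$ for all finite $q$. It is smooth if $s$ is eventually concave or $s'$ is bounded below by a negative power. For an arbitrary flux, each class is shown to split into a solution and a mass minimizing closed measure. This splitting is computed explicitly on a warped torus.
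\end{abstract}

\section{Introduction}

A convex energy of linear growth attains its minimum once it is extended to a space of measures. The minimizer obtained in this way may have a singular part, and then it does not solve the differential equation for which the energy was introduced. The dual variable behaves better. It is always a bounded field, and concentration can only take place where its length reaches the largest admissible value. One can therefore try to rule out concentration by showing that the dual field cannot approach this value without doing so on a large set.

We carry this out for the nonlinear Hodge equations
\begin{equation}\label{eq_hodge}
d\omega=0,\qquad d^*\bigl(\rho(|\omega|^2)\omega\bigr)=0,
\end{equation}
where $\omega$ is a $k$-form on a closed Riemannian manifold $M$ and $\rho$ is a positive function. They are the Euler--Lagrange equations of
$$
E(\omega)=\int_M f(|\omega|),\qquad f'(t)=s(t):=t\rho(t^2),
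$$
in a de Rham cohomology class. For $\rho=1$ Hodge's theorem provides exactly one solution in each class. The problem is to decide for which $\rho$ this remains true. We consider the case that $s$ increases to a finite limit, which we normalize to be $1$, so that $f$ has linear growth. We shall see that the answer depends on the degree and is given by the condition
\begin{equation}\label{eq_criterion}
\int_0^\infty(1-s(t))^{k/2}dt=\infty.
\end{equation}

Sibner and Sibner \cite{SS1}, \cite{SS2} introduced \eqref{eq_hodge} in their study of compressible flows on manifolds. Together with Uhlenbeck's regularity theorem \cite{U}, their work gives the nonlinear Hodge--de Rham theorem for uniformly elliptic densities. For other elliptic densities it gives solutions in small classes. Hamburger \cite{H} and Iwaniec, Scott and Stroffolini \cite{ISS} developed the theory for energies of growth $p>1$. These results leave open the case of large classes at linear growth. That case contains $f(t)=\sqrt{1+t^2}$, which describes minimal graphs for $k=1$ and Born--Infeld magnetostatics for $k=2$ (see \cite{SSY}).

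Energies of linear growth have been studied extensively for gradients, which correspond to $k=1$. Bombieri, De Giorgi and Miranda \cite{BDM} proved the interior gradient bound for minimal graphs. Giaquinta, Modica and Sou\v{c}ek \cite{GMS} found weighted problems whose minimizers jump. Bildhauer \cite{B} studied integrands with $f''(t)\ge c(1+t)^{-\mu}$ and identified $\mu=3$ as a limit case. For later work on this scale of integrands we refer to Beck and Schmidt \cite{BS}, Beck, Gmeineder and Sch\"affner \cite{BGS}, and Gmeineder \cite{G}. To our knowledge the energies for which \eqref{eq_hodge} is always solvable have not been determined for forms of general degree.

This paper shows that \eqref{eq_criterion} is necessary and sufficient. In particular the critical exponent in degree $k$ is $\mu=1+2/k$. A form of higher degree has no graph and no level sets, so we work with the dual form $\sigma=\rho(|\omega|^2)\omega$. If $\int_M|\omega|^q$ is large, then $\sigma$ nearly calibrates the normalized form $|\omega|^{q-1}\omega$. Under the heat flow the calibration deficit grows at most linearly in time, while the mass spreads in at most $k$ directions. It follows that $|\sigma|\ge1-\lambda$ on a set of volume at least $c\lambda^{k/2}$. Under \eqref{eq_criterion} this contradicts the $L^1$ bound for $\omega$. The argument uses the Bochner inequality behind \cite{U}, Allard's monotonicity formula \cite{A}, and the reverse Poincar\'e inequality for heat semigroups (see \cite{BGL}). When \eqref{eq_criterion} fails, we separate the regular part from the concentrated part by a truncation of the kind used by Beck, Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BBMS} for divergence form equations.

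The remainder of this section fixes the terminology and states the results. Section \ref{sec_proofs} contains the a priori estimates and the construction of solutions. In Section \ref{sec_torus} we solve the problem on a warped torus, which proves that \eqref{eq_criterion} is necessary.

\subsection{Densities and $\rho$-harmonic forms}

Throughout, $n\ge2$ and $1\le k\le n-1$. By a closed manifold we mean a smooth, compact, connected, oriented Riemannian manifold $(M,g)$ of dimension $n$ without boundary. Forms carry the Euclidean norm induced by $g$, and integrals are taken with respect to the Riemannian volume.

A \emph{density} is a function $\rho\in C^\infty([0,\infty))$ such that $s(t)=t\rho(t^2)$ satisfies $s'(t)>0$ for all $t\ge0$. It is \emph{saturating} if $s(t)\to1$ as $t\to\infty$. For a saturating density there is $\Lambda\ge1$ such that
\begin{equation}\label{eq_Lambda}
\Lambda^{-1}\min\{t,1\}\le s(t)\le\Lambda\min\{t,1\},\quad\forall t\ge0.
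\end{equation}
The \emph{flux} of a $k$-form $\omega$ is $\sigma:=\rho(|\omega|^2)\omega$, so that $|\sigma|=s(|\omega|)$. An integrable form is \emph{$\rho$-harmonic} if \eqref{eq_hodge} holds in the sense of distributions.

\subsection{Closed measures and calibrations}

A \emph{$k$-form measure} $T$ is a bounded linear functional on the space of continuous $k$-forms. Its norm is called the \emph{mass} and is denoted by $\bM(T)$. An integrable form is such a measure, and its mass is its $L^1$ norm. We call $T$ \emph{closed} if $T(d^*\beta)=0$ for all smooth $(k+1)$-forms $\beta$. Its class $[T]\in H^k(M;\R)$ is then the class of its harmonic projection.

For a bounded $k$-form $\sigma$ with $d^*\sigma=0$ and for $\gamma\in H^k(M;\R)$ we set
$$
\<\sigma,\gamma\>:=\int_M\<\sigma,\omega_0\>,
$$
where $\omega_0$ is any smooth representative of $\gamma$. Assume that $|\sigma|\le1$. We say that $\sigma$ \emph{calibrates} a closed measure $T$ if $\bM(T)=\<\sigma,[T]\>$. By Lemma \ref{lem_pairing} below, $T$ then has least mass among the closed measures in its class.

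\subsection{Main results}

\begin{theorem}\label{thm_criterion}
For a saturating density $\rho$ the following are equivalent.
\begin{enumerate}[(i)]
\item On every closed $n$-manifold $M$, every class in $H^k(M;\R)$ contains an integrable $\rho$-harmonic form.
\item The condition \eqref{eq_criterion} holds.
\end{enumerate}
In this case the form is unique and belongs to $L^q$ for every $q<\infty$. If \eqref{eq_criterion} fails, then (i) fails on the torus $\T^n$ for some real analytic metrics arbitrarily close to a flat one.
\end{theorem}

\begin{theorem}\label{thm_smooth}
Let $\rho$ be a saturating density satisfying \eqref{eq_criterion}. Assume that there are $\mu>0$ and a sequence $W_j\to\infty$ such that
\begin{equation}\label{eq_mild}
s'(t)\ge W_j^{-\mu},\quad\forall t\in[0,W_j],\ \forall j.
\end{equation}
Then on every closed manifold every class of degree $k$ contains a smooth $\rho$-harmonic form.
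\end{theorem}

The next theorem describes what remains true without \eqref{eq_criterion}.

\begin{theorem}\label{thm_splitting}
Let $\rho$ be any saturating density, let $M$ be a closed manifold, and let $\gamma\in H^k(M;\R)$. There are an integrable $\rho$-harmonic form $\omega$ and a closed measure $T$, calibrated by the flux of $\omega$, such that
$$
\gamma=[\omega]+[T].
$$
The form $\omega$ is uniquely determined by these properties.
\end{theorem}

For the usual densities the assumption \eqref{eq_mild} can be dropped.

\begin{corollary}\label{cor_smooth}
Let $\rho$ be a saturating density. Assume either that $s$ is concave for large $t$, or that $s'(t)\ge c(1+t)^{-\mu}$ for some $c,\mu>0$. Then every class of degree $k$ on every closed $n$-manifold contains a smooth $\rho$-harmonic form if and only if \eqref{eq_criterion} holds. If $s'(t)$ is comparable to $(1+t)^{-\mu}$ with $\mu>1$, this is the case exactly when
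$$
\mu\le1+\frac2k.
$$
\end{corollary}

\begin{remark}
Theorems \ref{thm_criterion} and \ref{thm_splitting} require no quantitative ellipticity. The assumption \eqref{eq_mild} is used only to pass from $L^q$ bounds to an $L^\infty$ bound. We do not know whether Theorem \ref{thm_smooth} holds without it.
\end{remark}

\section{Proof of the existence theorems}\label{sec_proofs}

We fix a closed manifold $M$ and first collect the known facts that we need. The Weitzenb\"ock formula reads
$$
\Delta:=dd^*+d^*d=\nabla^*\nabla+\cR,
$$
where $\cR$ is a symmetric bundle endomorphism. Let $K\ge1$ bound the norm of $\cR$ in all degrees. We write $H_\tau:=e^{-\tau\Delta}$ for the heat semigroup on forms of any degree, including functions.

\begin{lemma}\label{lem_heat}
The operator $H_\tau$ is symmetric and commutes with $d$ and $d^*$. It satisfies $|H_\tau\alpha|\le e^{K\tau}H_\tau|\alpha|$ for every integrable form $\alpha$. For $0<\tau\le1$ its kernel on functions is positive and bounded by $C\tau^{-n/2}\exp(-\mathrm{dist}(x,y)^2/(5\tau))$.
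\end{lemma}

See \cite{HSU} for the domination inequality and \cite{LY} for the kernel bound. The next lemma is the uniformly elliptic case of the nonlinear Hodge--de Rham theorem \cite{SS1}, \cite{SS2}, \cite{U}, \cite{H}.

\begin{lemma}\label{lem_regular}
Let $\rho$ be a density which is constant for large arguments. Then every $\gamma\in H^k(M;\R)$ contains exactly one smooth solution of \eqref{eq_hodge}, and this solution depends continuously on $\gamma$ in the uniform norm.
\end{lemma}

The continuity statement follows from uniqueness and Uhlenbeck's H\"older estimate. Finally we record a consequence of Lemma \ref{lem_heat}.

\begin{lemma}\label{lem_pairing}
Let $\sigma$ be a measurable $k$-form with $|\sigma|\le1$ and $d^*\sigma=0$. Then $\<\sigma,[T]\>\le\bM(T)$ for every closed measure $T$, and $\int_M\<\sigma,\omega\>=\<\sigma,[\omega]\>$ for every closed integrable form $\omega$.
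\end{lemma}

\begin{proof}
The form $H_\tau T$ is a smooth representative of $[T]$ with $L^1$ norm at most $e^{K\tau}\bM(T)$. Moreover $H_\tau\omega\to\omega$ in $L^1$ as $\tau\searrow0$. Both claims follow by letting $\tau\searrow0$.
\end{proof}

\subsection{A priori estimates}

In this subsection $\rho$ is a saturating density satisfying \eqref{eq_Lambda}, and $\omega\not\equiv0$ is a smooth $\rho$-harmonic $k$-form with flux $\sigma$. Put $w:=|\omega|$. On $\{w>0\}$ we define $\xi:=\omega/w$ and
$$
A(X,Y):=\<X^\flat\wedge\xi,Y^\flat\wedge\xi\>,\qquad B(X,Y):=\<\iota_X\xi,\iota_Y\xi\>.
$$
These symmetric tensors are non-negative and satisfy
\begin{equation}\label{eq_AB}
A+B=g,\qquad\tr A=n-k.
\end{equation}
Expressions containing $\xi$, $A$ or $B$ are taken to be zero where $w=0$. Since $w\xi$ is closed and $s(w)\xi$ is coclosed,
\begin{equation}\label{eq_dxi}
|d\xi|^2=\frac{A(\nabla w,\nabla w)}{w^2},\qquad
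|d^*\xi|^2=\frac{s'(w)^2}{s(w)^2}B(\nabla w,\nabla w).
\end{equation}
Differentiating $\sigma=\rho(w^2)\omega$ gives
\begin{equation}\label{eq_monotone}
\<\nabla\sigma,\nabla\omega\>\ge\min\{\rho(w^2),s'(w)\}|\nabla\omega|^2\ge0.
\end{equation}

We start with the Bochner inequality.

\begin{lemma}\label{lem_bochner}
Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing, continuous and piecewise $C^1$. Then
\begin{equation}\label{eq_bochner}
\begin{split}
\int_M\Phi(w)\<\nabla\sigma,\nabla\omega\>
&+\int_M\Phi'(w)\bigl(s(w)A+ws'(w)B\bigr)(\nabla w,\nabla w)\\
&\le K\int_Mws(w)\Phi(w).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi:=\Phi(w)$ is Lipschitz. By the Weitzenb\"ock formula and \eqref{eq_hodge},
$$
\int_M\phi\<\nabla\sigma,\nabla\omega\>
+\int_M\bigl(\<\nabla_{\nabla\phi}\sigma,\omega\>-\<d\sigma,d\phi\wedge\omega\>\bigr)
=-\int_M\phi\<\cR\sigma,\omega\>.
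$$
The second integrand vanishes where $w=0$. Elsewhere $\sigma=s(w)\xi$ and $d\sigma=d(s(w)/w)\wedge\omega$, so that
\begin{align*}
\<\nabla_{\nabla\phi}\sigma,\omega\>&=ws'(w)\,g(\nabla w,\nabla\phi),\\
\<d\sigma,d\phi\wedge\omega\>&=\bigl(ws'(w)-s(w)\bigr)A(\nabla w,\nabla\phi).
\end{align*}
Subtracting and using \eqref{eq_AB}, we obtain \eqref{eq_bochner}.
\end{proof}

Fix an odd integer $q\ge3$ and set
$$
m:=\frac{w^q}{\int_Mw^q},\qquad\nu:=m\xi=\frac{w^{q-1}\omega}{\int_Mw^q}.
$$
Thus $m$ is a probability density and $\nu$ is a smooth form with $|\nu|=m$. Until the end of this subsection, positive constants denoted by $c$ or $C$, with or without indices, depend only on $M$, $q$ and $\Lambda$.

\begin{lemma}\label{lem_fisher}
We have
$$
\int_Mm\bigl(|d\xi|^2+|d^*\xi|^2\bigr)\le C,\qquad
\int_{\{w>0\}}\frac{|d\nu|^2}{m}\le C,
$$
and $d\nu=0$ where $w=0$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem_bochner} with
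$$
\Phi(t):=\int_0^t\left(\frac{r^{q-2}}{s(r)}+\frac{r^{q-1}s'(r)}{s(r)^2}\right)dr.
$$
By \eqref{eq_dxi} and \eqref{eq_monotone}, the left hand side of \eqref{eq_bochner} is at least $\int_Mw^q(|d\xi|^2+|d^*\xi|^2)$. By \eqref{eq_Lambda} we have $r/s(r)\le\Lambda^2t/s(t)$ for $0<r\le t$. Hence $ts(t)\Phi(t)\le2\Lambda^4t^q$, which proves the first inequality. The remaining claims follow from $d(w^{q-1}\omega)=d(w^{q-1})\wedge\omega$, which gives $|d\nu|=(q-1)m|d\xi|$.
\end{proof}

The next lemma says that half of the mass of $m$ is spread over at least $n-k$ dimensions.

\begin{lemma}\label{lem_spreading}
There is a measurable set $Y\subset M$ such that $\int_Ym\ge1/2$ and
$$
H_\tau(m1_Y)\le C\tau^{-k/2}\ \text{ on }M,\quad\forall\tau\in(0,1].
$$
\end{lemma}

\begin{proof}
Let $(e_i)$ be a local orthonormal frame with dual frame $(e^i)$. We have $d^*\xi=-\sum_i\iota_{e_i}\nabla_{e_i}\xi$ and $\iota_Xd\xi=\nabla_X\xi-\sum_ie^i\wedge\iota_X\nabla_{e_i}\xi$. Since $\<\xi,\nabla_X\xi\>=0$, it follows that
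$$
(\div B)(X)=-\<d^*\xi,\iota_X\xi\>-\<d\xi,X^\flat\wedge\xi\>.
$$
The tensor $mA$ is of class $C^1$ on $M$, and $\div(mA)=A(\nabla m,\cdot)-m\div B$. Using $0\le A\le g$ and \eqref{eq_dxi}, we find
$$
|\div(mA)|\le mh,\qquad h:=(q+1)|d\xi|+|d^*\xi|.
$$
Lemma \ref{lem_fisher} gives $\int_Mmh\le C$.

Let $R_0\in(0,1]$ be smaller than the injectivity radius. The Besicovitch covering theorem holds on $M$ for small balls (see \cite[2.8.9 and 2.8.14]{F}). After decreasing $R_0$, it yields a set $Y$ with $\int_Ym\ge1/2$ such that
$$
\int_{B_R(y)}mh\le C\int_{B_R(y)}m,\quad\forall y\in Y,\ \forall R\in(0,R_0].
$$
Fix $y\in Y$, let $r$ be the distance from $y$, and put $I(R):=\int_{B_R(y)}m$. By \eqref{eq_AB} we have $\<A,\nabla^2(r^2/2)\>\ge n-k-Cr^2$ wherever $w>0$ and $r\le R_0$. The divergence theorem for the field $mA(r\nabla r,\cdot)$ therefore gives
$$
(n-k-CR^2)I(R)-CRI(R)\le R\int_{\partial B_R(y)}mA(\nabla r,\nabla r)\le RI'(R).
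$$
Thus $e^{CR}R^{k-n}I(R)$ is non-decreasing on $(0,R_0]$. As $I\le1$, we obtain $I(R)\le CR^{n-k}$ for all $R>0$.

A ball of radius $R$ which meets $Y$ lies in a ball of radius $2R$ centered in $Y$. Hence $\int_{B_R(x)}m1_Y\le CR^{n-k}$ for all $x\in M$ and $R>0$. The claim follows by summing the kernel bound of Lemma \ref{lem_heat} over annuli of radii $2^j\sqrt\tau$.
\end{proof}

The failure of $\sigma$ to calibrate $\nu$ is measured by
$$
\delta:=1-\int_M\<\sigma,\nu\>=\int_M(1-s(w))m.
$$
The main step is to show that $|\sigma|$ stays close to $1$ after $m$ has been diffused.

\begin{lemma}\label{lem_deficit}
For every $\tau\in(0,1]$,
$$
\int_M(1-|\sigma|)H_\tau m\le4\delta+C\tau.
$$
\end{lemma}

\begin{proof}
Put $\sigma_\tau:=H_\tau\sigma$. This form is coclosed, and $|\sigma_\tau|\le e^K$ for $\tau\le1$. The Weitzenb\"ock formula gives
$$
(\partial_\tau+\Delta)|\sigma_\tau|^2=-2|\nabla\sigma_\tau|^2-2\<\cR\sigma_\tau,\sigma_\tau\>.
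$$
By Duhamel's formula, with $C_0:=Ke^{2K}$,
$$
|\sigma_\tau|^2\le H_\tau(|\sigma|^2)-2\int_0^\tau H_{\tau-r}(|\nabla\sigma_r|^2)dr+2C_0\tau.
$$
For $0<r<\tau$, Lemma \ref{lem_heat} and Jensen's inequality show that
$$
|d\sigma_\tau|^2=|H_{\tau-r}d\sigma_r|^2\le e^{2K}H_{\tau-r}(|d\sigma_r|^2)\le CH_{\tau-r}(|\nabla\sigma_r|^2).
$$
Since $1-a^2\le2(1-a)$ for every real $a$, we arrive at the pointwise inequality
$$
H_\tau(1-|\sigma|^2)+c\tau|d\sigma_\tau|^2\le2(1-|\sigma_\tau|)+2C_0\tau.
$$
We multiply by $m$, integrate, and use $m|\sigma_\tau|\ge\<\sigma_\tau,\nu\>$. The result is
\begin{equation}\label{eq_D}
\int_M(1-|\sigma|^2)H_\tau m+c\tau\int_Mm|d\sigma_\tau|^2\le2D(\tau),
\end{equation}
where
$$
D(\tau):=1-\int_M\<\sigma_\tau,\nu\>+C_0\tau.
$$
In particular $D\ge0$. Also $D(0)=\delta$.

Because $\sigma_\tau$ is coclosed, $\partial_\tau\sigma_\tau=-d^*d\sigma_\tau$. The Cauchy--Schwarz inequality, Lemma \ref{lem_fisher} and \eqref{eq_D} now give
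$$
D'(\tau)=\int_M\<d\sigma_\tau,d\nu\>+C_0\le C\left(\frac{D(\tau)}{\tau}\right)^{1/2}+C_0.
$$
Let $D_*:=\max_{[0,\tau]}D$. Integration yields $D_*\le\delta+C(\tau D_*)^{1/2}+C_0\tau$, and hence $D_*\le2\delta+C\tau$. We insert this into \eqref{eq_D} and use $1-|\sigma|\le1-|\sigma|^2$.
\end{proof}

Lemma \ref{lem_spreading} and Lemma \ref{lem_deficit} lead to the a priori bound.

\begin{lemma}\label{lem_Lq}
There are constants $c_1,C_1$ with the following property. Assume that $\int_Mw\le a$, and that $t_1,t_2>0$ satisfy
\begin{equation}\label{eq_levels}
c_1\int_0^{t_1}(1-s(t))^{k/2}dt>a,\qquad2C_1(1-s(t_2))<1-s(t_1).
\end{equation}
Then
\begin{equation}\label{eq_Lq}
\int_Mw^q\le\frac{2C_1t_2^q\vol(M)}{1-s(t_1)}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_deficit} there is $C_1\ge1$ such that
$$
\int_M(1-|\sigma|)H_\tau m\le\frac{C_1\tau}{4},\quad\forall\tau\in[\delta,1].
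$$
Let $t\ge0$ satisfy $1-s(t)\ge C_1\delta$, and take $\tau:=(1-s(t))/C_1$. On $\{w<t\}$ we have $1-|\sigma|>C_1\tau$. Therefore $\int_{\{w<t\}}H_\tau m\le1/4$, and Lemma \ref{lem_spreading} gives
$$
\frac14\le\int_{\{w\ge t\}}H_\tau(m1_Y)\le C\tau^{-k/2}\vol(\{w\ge t\}).
$$
We have found $c_1>0$ such that
\begin{equation}\label{eq_volume}
\vol(\{w\ge t\})\ge c_1(1-s(t))^{k/2}\quad\text{whenever }1-s(t)\ge C_1\delta.
\end{equation}

If $1-s(t_1)\ge C_1\delta$, we could integrate \eqref{eq_volume} over $[0,t_1]$ and obtain $\int_Mw>a$. Consequently
$$
\frac{1-s(t_1)}{C_1}<\delta\le\int_{\{w\le t_2\}}m+1-s(t_2)
\le\frac{t_2^q\vol(M)}{\int_Mw^q}+\frac{1-s(t_1)}{2C_1},
$$
which is \eqref{eq_Lq}.
\end{proof}

Under \eqref{eq_criterion}, levels $t_1,t_2$ satisfying \eqref{eq_levels} exist for every $a$. The number $a$ is supplied by the cohomology class. Indeed, if $\omega_0$ is a smooth representative of $[\omega]$, then $\int_Mws(w)=\int_M\<\sigma,\omega_0\>\le\int_M|\omega_0|$. By \eqref{eq_Lambda},
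\begin{equation}\label{eq_L1}
\int_Mw\le a:=\vol(M)+\Lambda\int_M|\omega_0|.
\end{equation}

\subsection{Construction of solutions}

We fix $\gamma\in H^k(M;\R)$ and a smooth representative $\omega_0$.

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Following \cite{SS1}, we truncate the density and deform the class. We may assume $W_j\ge1$. Choose a density $\rho_j$ which agrees with $\rho$ on $[0,W_j^2]$ and is constant for large arguments. For $\theta\in[0,1]$ let $\omega_{j,\theta}\in\theta\gamma$ be the solution for $\rho_j$ given by Lemma \ref{lem_regular}. If $\max|\omega_{j,1}|\le W_j$ for some $j$, then $\omega_{j,1}$ is the required form.

Suppose that this never happens. Since $\omega_{j,0}=0$, for each $j$ there is $\theta\in(0,1)$ such that $w:=|\omega_{j,\theta}|$ has maximum exactly $W_j$. The form $\omega_{j,\theta}$ is then $\rho$-harmonic. By \eqref{eq_L1} and Lemma \ref{lem_Lq},
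\begin{equation}\label{eq_uniform}
\int_Mw^q\le C_q
\end{equation}
for every odd $q\ge3$. Here and below in this proof the constants do not depend on $j$.

Put $\kappa:=W_j^{-\mu}$. By \eqref{eq_mild} and \eqref{eq_AB} we have $s(w)A+ws'(w)B\ge\kappa wg$. For $p\ge3$ we apply Lemma \ref{lem_bochner} with $\Phi(t)=t^{p-2}$ and obtain
$$
(p-2)\kappa\int_Mw^{p-2}|\nabla w|^2\le K\Lambda\int_Mw^p.
$$
Let $N:=\max\{n,3\}$ and $\ell:=N/(N-2)$. The Sobolev inequality for $w^{p/2}$ gives
$$
\|w\|_{L^{\ell p}}\le(Cp/\kappa)^{1/p}\|w\|_{L^p},
$$
with $C$ independent of $p$. We iterate this for $p=q\ell^i$, $i\ge0$. Since $\sum_i\ell^{-i}=N/2$, the bound \eqref{eq_uniform} yields
$$
W_j^q=\|w\|_{L^\infty}^q\le C_q'\kappa^{-N/2}=C_q'W_j^{\mu N/2}.
$$
For $q>\mu N/2$ and large $j$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_splitting}]
We first prove uniqueness. Let $(\omega_1,T_1)$ and $(\omega_2,T_2)$ have the stated properties, and let $\sigma_1,\sigma_2$ be the fluxes. By Lemma \ref{lem_pairing},
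$$
0=\int_M\<\sigma_1-\sigma_2,\omega_1-\omega_2\>
+\bigl(\bM(T_1)-\<\sigma_2,[T_1]\>\bigr)+\bigl(\bM(T_2)-\<\sigma_1,[T_2]\>\bigr),
$$
and the last two terms are non-negative. The map $\alpha\mapsto\rho(|\alpha|^2)\alpha$ is strictly monotone. Hence $\omega_1=\omega_2$ almost everywhere.

For existence we approximate the density. Let
$$
s_*(t):=c_*\int_0^t(1+r^2)^{-\frac12-\frac1k}dr,\qquad s_\eps:=(1-\eps)s+\eps s_*\quad(0<\eps\le1/2),
$$
where $c_*$ is chosen so that $s_*(t)\to1$ as $t\to\infty$. Each $s_\eps$ comes from a saturating density $\rho_\eps$, and $s_\eps\to s$ uniformly. The bound \eqref{eq_Lambda} holds for $s$ and all $s_\eps$ with one constant $\Lambda$. Since $1-s_\eps\ge\eps(1-s_*)$ and $s_\eps'\ge\eps s_*'$, Theorem \ref{thm_smooth} applies to $\rho_\eps$. Let $\omega_\eps\in\gamma$ be the smooth solution, let $\sigma_\eps$ be its flux, and put $w_\eps:=|\omega_\eps|$. By \eqref{eq_L1}, $\int_Mw_\eps\le a$.

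For $R\ge2$ define
$$
\chi_R(t):=\begin{cases}1&\text{if }t\le R,\\ 2-\log t/\log R&\text{if }R<t<R^2,\\ 0&\text{if }t\ge R^2.\end{cases}
$$
Lemma \ref{lem_bochner} with $\Phi=1$ and \eqref{eq_monotone} show that, for fixed $R$, the forms $\chi_R(w_\eps)\omega_\eps$ are bounded in $W^{1,2}$. They agree with $\omega_\eps$ outside a set of volume at most $a/R$. By Rellich's theorem and a diagonal argument, there is a sequence $\eps\to0$ along which $\omega_\eps$ converges almost everywhere to a form $\omega$. By Fatou's lemma $\omega$ is integrable. By dominated convergence $\sigma_\eps\to\sigma:=\rho(|\omega|^2)\omega$ in $L^1$, so $d^*\sigma=0$.

To see that $\omega$ is closed, we use Lemma \ref{lem_bochner} with $\Phi=1-\chi_R$. Writing $A_\eps$ for the tensor $A$ of $\omega_\eps$ and $U:=\{R<w_\eps<R^2\}$, we obtain
$$
\int_U\frac{A_\eps(\nabla w_\eps,\nabla w_\eps)}{w_\eps}\le K\Lambda a\log R.
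$$
The Cauchy--Schwarz inequality then gives
$$
\int_M\bigl|d(\chi_R(w_\eps)\omega_\eps)\bigr|
=\frac1{\log R}\int_UA_\eps(\nabla w_\eps,\nabla w_\eps)^{1/2}
\le a\left(\frac{K\Lambda}{\log R}\right)^{1/2}.
$$
We let first $\eps\to0$ and then $R\to\infty$. In these limits $\chi_R(w_\eps)\omega_\eps$ tends to $\omega$ in $L^1$. Hence $d\omega=0$, and $\omega$ is $\rho$-harmonic.

Along a further subsequence, $\omega_\eps-\omega$ converges weakly-$*$ to a measure $T$. It is closed, and $[T]=\gamma-[\omega]$. It remains to show that $\sigma$ calibrates $T$. Put $w:=|\omega|$. Since $1-s_\eps(t)\to0$ as $t\to\infty$, uniformly in $\eps$, the functions $w_\eps(1-s_\eps(w_\eps))$ are uniformly integrable. Therefore
$$
\int_Mw_\eps=\<\sigma_\eps,\gamma\>+\int_Mw_\eps(1-s_\eps(w_\eps))
\to\<\sigma,\gamma\>+\int_Mw(1-s(w)).
$$
By dominated convergence, $\int_M(w_\eps-|\omega_\eps-\omega|)\to\int_Mw$. Using Lemma \ref{lem_pairing}, we conclude that
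$$
\bM(T)\le\lim\int_M|\omega_\eps-\omega|=\<\sigma,\gamma\>-\int_M\<\sigma,\omega\>=\<\sigma,[T]\>\le\bM(T).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, sufficiency]
Assume \eqref{eq_criterion} and use the forms $\omega_\eps$ of the preceding proof. Fix an odd $q\ge3$ and choose $t_1,t_2$ satisfying \eqref{eq_levels} for $s$. The inequalities are strict and $s_\eps\to s$ uniformly, so they also hold for $s_\eps$ when $\eps$ is small. By Lemma \ref{lem_Lq} the forms $\omega_\eps$ remain bounded in $L^q$ as $\eps\to0$. Thus $\omega\in L^q$ for every finite $q$, and $\omega_\eps\to\omega$ in $L^1$. In particular $[\omega]=\gamma$. Uniqueness is the case $T_1=T_2=0$ of the uniqueness in Theorem \ref{thm_splitting}.
\end{proof}

\section{Concentration on a warped torus}\label{sec_torus}

In this section we compute the splitting of Theorem \ref{thm_splitting} in a symmetric situation. The mechanism is that of the weighted examples in \cite{GMS} and \cite{B}, with the weight supplied by the metric.

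Let $\T:=\R/\Z$ and $M:=\T^k\times\T^{n-k}$, with coordinates $(y,z)$. Fix any $\eps>0$ and set
$$
h(y):=1+\eps\sum_{i=1}^k\sin^2(\pi y_i),\qquad g:=|dy|^2+h(y)^{2/(n-k)}|dz|^2.
$$
The volume element is $h\,dy\,dz$. The form $\eta:=dy_1\wedge\cdots\wedge dy_k$ has length $1$, and $*\eta=h\,dz_1\wedge\cdots\wedge dz_{n-k}$. Hence $h^{-1}\eta$ is coclosed. For every $\phi\in L^1(\T^k)$ the form $\phi(y)\eta$ is closed, and its class is $(\int_{\T^k}\phi\,dy)[\eta]$. Define
$$
b_*:=\int_{\T^k}s^{-1}\left(\frac1{h(y)}\right)dy\in(0,\infty],
$$
where $s^{-1}:[0,1)\to[0,\infty)$ is the inverse function of $s$.

\begin{theorem}\label{thm_torus}
Let $\rho$ be a saturating density. Then $b_*=\infty$ if and only if \eqref{eq_criterion} holds. For $b\ge0$ the class $b[\eta]$ contains
\begin{enumerate}[(i)]
\item a smooth $\rho$-harmonic form if $b<b_*$,
\item an unbounded integrable $\rho$-harmonic form if $b=b_*<\infty$,
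\item no integrable $\rho$-harmonic form if $b>b_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $h-1$ is comparable to the squared distance from $0$ in $\T^k$. For small $\lambda>0$ the measure of $\{h-1<\lambda\}$ is therefore comparable to $\lambda^{k/2}$. The first assertion follows from
$$
b_*=\int_0^\infty\left|\left\{y\in\T^k\ \Big|\ h(y)-1<\frac{1-s(t)}{s(t)}\right\}\right|dt.
$$

For $c\in[0,1)$ the form $\omega^c:=s^{-1}(c/h)\eta$ is smooth and closed. Its flux is $ch^{-1}\eta$, so it is $\rho$-harmonic. As $c$ runs through $[0,1)$, the number $\int_{\T^k}s^{-1}(c/h)dy$ increases continuously from $0$ towards $b_*$. This proves (i). If $b_*<\infty$, the same formula with $c=1$ defines an integrable $\rho$-harmonic form $\omega^1\in b_*[\eta]$ with flux $\sigma=h^{-1}\eta$. It is unbounded near $\{y=0\}$, which proves (ii).

Let $b>b_*$ and define a measure $T$ by
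$$
T(\alpha):=(b-b_*)\int_{\T^{n-k}}\<\alpha,\eta\>(0,z)\,dz.
$$
Since $h(0)=1$, it is the weak-$*$ limit of the forms $(b-b_*)\phi_j(y)\eta$, where the $\phi_j$ are smooth probability densities concentrating at $0$. Hence $T$ is closed and $[T]=(b-b_*)[\eta]$. Moreover $\<\sigma,[\eta]\>=1$, so that
$$
\bM(T)=b-b_*=\<\sigma,[T]\>.
$$
Thus $(\omega^1,T)$ is a splitting of $b[\eta]$ in the sense of Theorem \ref{thm_splitting}. An integrable $\rho$-harmonic form $\omega\in b[\eta]$ would give a second splitting $(\omega,0)$. Uniqueness would force $\omega=\omega^1$ and hence $b=b_*$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}, necessity]
If \eqref{eq_criterion} fails, then $b_*<\infty$ and Theorem \ref{thm_torus} (iii) applies. The metric $g$ is real analytic and converges smoothly to the flat metric as $\eps\searrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_smooth}]
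Necessity is contained in Theorem \ref{thm_criterion}. For sufficiency we verify \eqref{eq_mild}. If $s'(t)\ge c(1+t)^{-\mu}$, it holds with $\mu+1$ in place of $\mu$.

Suppose instead that $s$ is concave on $[t_0,\infty)$ and satisfies \eqref{eq_criterion}. If $s'(t)<t^{-4}$ for all large $t$, then $1-s(t)\le t^{-3}$ for large $t$, and the integral in \eqref{eq_criterion} converges. So there are $W_j\to\infty$ with $s'(W_j)\ge W_j^{-4}$. By concavity $s'\ge W_j^{-4}$ on $[t_0,W_j]$. For large $j$ the same bound holds on $[0,t_0]$, because $s'>0$. Theorem \ref{thm_smooth} now applies in both cases.

Finally, if $s'(t)$ is comparable to $(1+t)^{-\mu}$, then $1-s(t)$ is comparable to $(1+t)^{1-\mu}$. In this case \eqref{eq_criterion} means $k(\mu-1)/2\le1$.
\end{proof}

\begin{example}
Take $f(t)=\sqrt{1+t^2}$, so that $s(t)=t/\sqrt{1+t^2}$ and $\mu=3$. Then
$$
s^{-1}\left(\frac1{h(y)}\right)=\frac1{\sqrt{h(y)^2-1}},
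$$
which is comparable to $|y|^{-1}$ near $y=0$. For $k=1$ it is not integrable, in agreement with the regularity of minimal graphs. For every $k\ge2$ it is integrable. In particular, for $n=3$ and $k=2$, a Born--Infeld magnetic field in the class $b[\eta]$ is regular only for $b<b_*$. For larger $b$ the splitting constructed above places the excess $b-b_*$ on the shortest closed curve $\{y=0\}$ in the $z$ direction.
\end{example}

\end{document}
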